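\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The longitudinal KAM-cocycle via Cauchy--Schwarz]
{The longitudinal KAM-cocycle of a magnetic flow and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain, and in full generality Dairbekov and Paternain, proved that the
longitudinal KAM-cocycle of a non-geodesic Anosov magnetic flow on a closed
surface is a coboundary if and only if the curvature and the magnetic field are
constant. We show that this theorem is the equality case of a Cauchy--Schwarz
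inequality. The proof uses no cohomological equation, Fourier analysis, Pestov
identity or Liv\v sic theorem. It also needs so little regularity that the
Foulon--Hasselblatt theorem, on which the earlier proofs rest, can be replaced
by a short direct argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented Riemannian surface with Gaussian
curvature $K$, area form $\Omega_a$ and unit tangent bundle $\pi:SM\to M$. Let
$\Omega=F\,\Omega_a$ with $F\in C^\infty(M)$. The \emph{magnetic flow} $\phi_t$
on $SM$ is the flow of unit speed curves with geodesic curvature $F$. It
preserves the Liouville measure. It is Anosov whenever the \emph{magnetic
curvature}
\[
\kappa(x,v)=K(x)+F(x)^2-dF_x(iv)
\]
is negative \cite{W}; here $i$ is rotation by $\pi/2$. To every volume
preserving Anosov flow on a closed $3$-manifold, Foulon and Hasselblatt
\cite{FH} attach a \emph{longitudinal KAM-cocycle}, which is the obstruction to
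smoothness of $E^u\oplus E^s$. Its definition is recalled in
Section~\ref{s:cocycle}. We give a new proof of the following theorem.

\begin{theorem}\label{main}
Suppose the magnetic flow is Anosov. Its longitudinal KAM-cocycle is a
coboundary if and only if
\begin{equation}\tag{$*$}\label{star}
F\equiv0,\quad\text{or both $K$ and $F$ are constant.}
\end{equation}
\end{theorem}

The case $\kappa<0$ contains both main theorems of Paternain's paper \cite{P}.
\begin{itemize}
\item Theorem A of \cite{P} is the case of a constant $F=\lambda\ne0$ with
$2\lambda^2+K<0$. Here $\kappa=K+\lambda^2<0$.
\item Theorem B of \cite{P} is the case $K<0$, $F=\lambda F_0$, where
$F_0\Omega_a$ is not exact and $0<|\lambda|<\lambda_0$. Here $\kappa<0$ if we
define $\lambda_0>0$ by
$\lambda_0^2\|F_0\|_\infty^2+\lambda_0\|dF_0\|_\infty=\min|K|$.
\end{itemize}

\subsection*{Earlier proofs}
For exact $\Omega$ the theorem follows from \cite{FH} and \cite{P97}, which uses
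Aubry--Mather theory. The proofs I know of in the non-exact case have three
stages.
\begin{enumerate}
\item By \cite{FH}, the invariant $1$-form $\tau$ with kernel $E^u\oplus E^s$ is
smooth.
\item Using $H^1(SM;\R)\cong H^1(M;\R)$, one obtains from $\tau$ a smooth
solution $g$ of a cohomological equation $Yg=G(x)+\vartheta_x(v)$. Here $Y$
generates the flow, $G$ is a function on $M$ and $\vartheta$ is a $1$-form on
$M$.
\item One proves that such an equation forces $G=0$ and $\vartheta$ exact.
\end{enumerate}
The main work is stage (3), an injectivity theorem for the magnetic ray
transform. In \cite{P} it is done by Guillemin--Kazhdan Fourier analysis and a
recursion over all Fourier modes. Dairbekov and Paternain \cite{DP05} did it by
establishing a magnetic Pestov identity, and so proved Theorem~\ref{main} as
stated. Their later papers \cite{DP07,DP08} replace the Liv\v sic-type argument
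of \cite{DP05} by a Riccati equation. Stages (1)--(3), with the Pestov identity
and this improvement, form the simplest earlier proof known to me.

\subsection*{What is new}
The statement of Theorem~\ref{main} is not new; the proof is. It omits stages
(2) and (3) altogether. We evaluate $\tau$ on the vertical vector field and
observe that the resulting function $a$ solves $\ddot a+\kappa a=F$ along
orbits. We then look at a single number, the Liouville average $q$ of $-Fa$.
\begin{itemize}
\item For \emph{every} Anosov magnetic flow, Cauchy--Schwarz for the two
functions $a$ and $1$ gives a lower bound for $q$, attained only in case
\eqref{star} (Lemma~\ref{ineq}).
\item If the cocycle is a coboundary, Stokes' theorem shows that the bound is
attained (Lemma~\ref{stokes}).
\end{itemize}
This argument is all of Section~\ref{s:proof}. Granting \cite{FH}, as the
earlier proofs do, it proves Theorems A and B of \cite{P}. The short
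Section~\ref{s:pos} extends it to all Anosov magnetic flows.

Unlike the Pestov identity, the argument never differentiates an unknown
function transversally to the flow. So stage (1) is not needed either.
Section~\ref{s:cocycle} proves the little that we use about the cocycle
directly from its definition. Theorems A and B then depend only on classical
facts about Anosov flows: the $C^1$ regularity of the weak bundles, and
ergodicity. We do not reprove the injectivity theorem of stage (3), which has
other applications.

Several ingredients are borrowed. The primitive $\sigma$ below is from \cite{P}.
The index form $Q$ and its positivity appear in \cite{DP05,DP07,DP08}; the method
goes back to E.~Hopf \cite{H}. Paternain \cite{P06} combined the average of
$\sigma(Y)$, the average of $\kappa$ and the inequality $\av F^2\le\av{F^2}$ to
characterize horocycle flows, and that is the closest precedent for our
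argument.

\section{Notation}\label{s:not}

Let $X$ generate the geodesic flow, let $V$ generate the rotation of the fibres
of $SM$, and let $H=[V,X]$. Let $\alpha,\beta,\psi$ be the coframe dual to
$X,H,V$. Functions on $M$ are regarded as functions on $SM$. We have
$\alpha\wedge\beta=\pi^*\Omega_a$ and the standard structure equations
\[
[V,H]=-X,\qquad [X,H]=KV,\qquad d\alpha=\psi\wedge\beta,\qquad
d\psi=-K\,\alpha\wedge\beta .
\]
The magnetic flow is generated by $Y=X+FV$, and $\kappa=K+F^2-HF$. Hence
\begin{equation}\label{brackets}
[Y,V]=-H,\qquad [Y,H]=\kappa V-FY .
\end{equation}
The Liouville volume form $\nu=\alpha\wedge\beta\wedge\psi$ satisfies
\[
i_X\nu=-d\alpha,\qquad \omega:=i_Y\nu=-d\alpha+\pi^*\Omega .
\]
Both $\nu$ and $\omega$ are invariant under $\phi_t$. We write
$\av w=\int w\,\nu\big/\!\int\nu$. Functions that are odd in $v$, such as $HF$,
have average zero.

Let $\cD$ be the algebra of continuous real functions $w$ on $SM$ whose
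derivative $Yw$ along the flow exists and is continuous. Invariance of $\nu$
gives $\av{Yw}=0$ for $w\in\cD$. The \emph{index form} on $\cD$ is
\[
Q(w_1,w_2)=\av{Yw_1\,Yw_2-\kappa\,w_1w_2}.
\]
If $\kappa<0$, then $Q$ is obviously positive definite. Section~\ref{s:pos}
shows that it is positive definite for every Anosov magnetic flow.

From now on the flow is Anosov, with splitting
$T(SM)=\R Y\oplus E^u\oplus E^s$. Define a continuous invariant $1$-form $\tau$
by $\tau(Y)=1$ and $\ker\tau=E^u\oplus E^s$. The cocycle enters only through the
following general fact.

\begin{proposition}\label{dict}
\textup{(a)} If the cocycle is a coboundary, there is a constant $k$ such that
$d\tau=k\omega$ weakly, that is,
\begin{equation}\label{weak}
\int\tau\wedge d\xi=k\int\xi\wedge\omega
\qquad\text{for every smooth $1$-form $\xi$.}
\end{equation}
\textup{(b)} If $\tau$ is smooth, the cocycle is a coboundary.
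\end{proposition}

This is also the starting point of \cite{P}. It is immediate from the theorem
of \cite{FH} that the cocycle is a coboundary if and only if $\tau$ is smooth.
Indeed, in that case $i_Yd\tau=0$, so $d\tau$ is an invariant function times
$\omega$. The function is constant by ergodicity, and \eqref{weak} is Stokes'
theorem. A proof independent of that theorem is given in
Section~\ref{s:cocycle}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Put
\[
a=\tau(V),\qquad q=-\av{Fa}.
\]

\begin{lemma}\label{ineq}
We have $\av F^2\le q\,\bigl(-\av K-\av F^2\bigr)$, and equality implies
\eqref{star}.
\end{lemma}

\begin{proof}
For a smooth vector field $Z$, invariance of $\tau$ gives
$\tau(Z)\circ\phi_t=\tau(\phi_t^*Z)$. So $\tau(Z)\in\cD$ and
$Y(\tau(Z))=\tau([Y,Z])$. By \eqref{brackets}, $Ya=-\tau(H)$ and
\begin{equation}\label{jacobi}
Y^2a+\kappa a=F .
\end{equation}
Multiplying by $w\in\cD$ and integrating by parts gives $Q(a,w)=-\av{Fw}$.
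Together with $\av{HF}=0$, this yields
\[
Q(a,a)=q,\qquad Q(a,1)=-\av F,\qquad Q(1,1)=-\av K-\av{F^2}.
\]
In particular $q\ge0$. By Cauchy--Schwarz for $Q$, and since
$\av{F^2}\ge\av F^2$,
\begin{equation}\label{cs}
\av F^2\ \le\ q\,\bigl(-\av K-\av{F^2}\bigr)\ \le\ q\,\bigl(-\av K-\av F^2\bigr).
\end{equation}

Suppose both are equalities and $F\not\equiv0$. Then $a\not\equiv0$ by
\eqref{jacobi}, so $q>0$. The second equality says that $F$ is constant. The
first says that $a$ is proportional to $1$, so $a$ is a nonzero constant. Now
\eqref{jacobi} reads $(K+F^2)a=F$, so $K$ is constant.
\end{proof}

Since $Q(1,1)>0$, we have $\av K<0$. Put $c=\av F/\av K$. The form
$(F-cK)\Omega_a$ has integral zero, so it equals $d\theta$ for a smooth $1$-form
$\theta$ on $M$. Then
\begin{equation}\label{sigma}
\sigma:=\alpha+c\,\psi-\pi^*\theta\quad\text{satisfies}\quad
d\sigma=-\omega,\qquad \sigma(Y)=1+cF-\theta_x(v).
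\end{equation}

\begin{lemma}\label{stokes}
If \eqref{weak} holds, then $\av F^2=q\,\bigl(-\av K-\av F^2\bigr)$.
\end{lemma}

\begin{proof}
Recall that $\eta\wedge i_Z\nu=\eta(Z)\,\nu$ for any $1$-form $\eta$ and vector
field $Z$. Taking $\xi=\alpha$ in \eqref{weak} gives $-\av{\tau(X)}=k$. Since
$\tau(X)=\tau(Y-FV)=1-Fa$, this means $k=-(1+q)$. Taking $\xi=\sigma$ gives
$-1=k\av{\sigma(Y)}=k(1+c\av F)$. Hence
\[
(1+q)\bigl(\av K+\av F^2\bigr)=\av K,
\]
which is the claim.
\end{proof}

If the cocycle is a coboundary, Proposition~\ref{dict}(a) and
Lemma~\ref{stokes} give equality in Lemma~\ref{ineq}. So \eqref{star} holds.

Conversely, assume \eqref{star}. Then $F=cK$ and we may take $\theta=0$. By
\eqref{sigma}, $i_Yd\sigma=0$, and $\sigma(Y)=1+cF=-Q(1,1)/\av K$ is a positive
constant. So $\sigma$ is invariant, and therefore vanishes on $E^u\oplus E^s$.
Thus $\tau=\sigma/\sigma(Y)$ is smooth, and Proposition~\ref{dict}(b) applies.
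\qed

\begin{remark}
We have proved a little more than Theorem~\ref{main}: every Anosov magnetic flow
satisfies
\[
\av{\tau(X)}\ \ge\ \frac{\av K}{\av K+\av F^2},
\]
with equality exactly in case \eqref{star}. For example, if $K=-1$ and
$F=\lambda\in(-1,1)$, then $\tau=(\alpha-\lambda\psi)/(1-\lambda^2)$ and both
sides equal $1/(1-\lambda^2)$.
\end{remark}

\section{Positivity of $Q$ without a curvature assumption}\label{s:pos}

This section is not needed for Theorems A and B of \cite{P}. The argument is the
standard one; compare \cite{DP07,DP08}.

Write $E^{0s}=\R Y\oplus E^s$ and $E^{0u}=\R Y\oplus E^u$. For a smooth volume
preserving Anosov flow on a closed $3$-manifold these weak bundles are $C^1$
\cite{HK}. As in \cite{DP05}, we use the fact that for an Anosov magnetic flow
neither of them contains $V$ at any point \cite{PP,P94}. So there are $C^1$
functions $r^s,r^u$ with $H+r^sV\in E^{0s}$ and $H+r^uV\in E^{0u}$. They differ
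at every point, because $E^{0s}\cap E^{0u}=\R Y$.

Let $r$ be either function. By invariance of the corresponding bundle, it
contains
\[
[Y,H+rV]=-FY-r(H+rV)+(Yr+r^2+\kappa)V .
\]
Hence $Yr+r^2+\kappa=0$. For $w\in\cD$ this gives
$(Yw)^2-\kappa w^2=(Yw-rw)^2+Y(rw^2)$, and so
\[
Q(w,w)=\av{(Yw-rw)^2}\ge0 .
\]
If $Q(w,w)=0$, then $r^sw=Yw=r^uw$, so $w=0$. \qed

\section{A direct proof of Proposition \ref{dict}}\label{s:cocycle}

A reader content to quote \cite{FH} can skip this section. We use two classical
facts about smooth volume preserving Anosov flows on closed connected
$3$-manifolds. The weak bundles, which are tangent to foliations with smooth
leaves, are $C^1$ \cite{HK}; and the volume is ergodic \cite{A}.

\subsection*{Definition of the cocycle}
Following \cite{FH} (see also \cite[\S2]{G}), one chooses for each $p\in SM$
\emph{adapted coordinates} $(u,t,s)$ centred at $p$. The properties we use are
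these:
\begin{itemize}
\item $\partial_t=Y$;
\item at $p$ we have $\partial_u\in E^u$, $\partial_s\in E^s$ and
$\omega(\partial_u,\partial_s)=1$;
\item the chart depends continuously on $p$ in the $C^2$ topology, possibly up
to the symmetry $(u,s)\mapsto(-u,-s)$, which affects nothing below.
\end{itemize}
Let $t_p$ be the coordinate $t$ of the chart at $p$, and let
$\Delta_p=\{t_p=0\}$. Near $p$, the function
\[
f_{p,T}=t_{\phi_Tp}\circ\phi_T-t_p
\]
satisfies $Yf_{p,T}=0$ and measures the flow time between the transversals
$\Delta_{\phi_Tp}$ and $\phi_T\Delta_p$. The longitudinal KAM-cocycle is
\[
\cK(p,T)=\partial_u\partial_sf_{p,T}(p).
\]
It is a \emph{coboundary} if $\cK(p,T)=b(\phi_Tp)-b(p)$ for a continuous
function $b$.

Two consequences of the definition will be used. First, $dt_p=\tau$ at $p$, so
$df_{p,T}$ vanishes at $p$. Second, $d\phi_T$ takes the vectors
$\partial_u,\partial_s$ at $p$ to $\mu\partial_u,\mu^{-1}\partial_s$ at
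$\phi_Tp$, for some $\mu\neq0$, because it preserves $E^u$, $E^s$ and $\omega$.
In particular the continuous bivector field
$B_p=(\partial_u\wedge\partial_s)|_p$ is invariant.

\begin{proof}[Proof of \textup{(b)}]
The form $\zeta_p=dt_p-\tau$ vanishes at $p$, so its derivative at $p$ is an
intrinsically defined bilinear form. Let $b(p)=\partial_u(\zeta_p(\partial_s))(p)$
be its value on $(\partial_u,\partial_s)$; this is continuous in $p$. Since
$\tau$ is invariant, $df_{p,T}=\phi_T^*\zeta_{\phi_Tp}-\zeta_p$. Differentiating
at $p$ gives $\cK(p,T)=b(\phi_Tp)-b(p)$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
We approximate $\tau$ by $C^1$ forms with bounded exterior derivatives.

For a $1$-form $\eta$ with $\eta(Y)=0$, let $\eta^s$ be the $1$-form that equals
$\eta$ on $E^{0s}$ and vanishes on $E^{0u}$. This operation commutes with
$\phi_T^*$. Also $\eta^s=\eta\circ P$, where $P$ is the projection onto
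$E^{0s}\cap\ker\alpha$ along $E^{0u}$, and $P$ is $C^1$. As $\alpha(Y)=1$, we can
define the $C^1$ form
\[
\tau_T=\phi_{-T}^*\alpha+(\phi_T^*\alpha-\phi_{-T}^*\alpha)^s .
\]
It restricts to $\phi_T^*\alpha$ on weak stable leaves and to
$\phi_{-T}^*\alpha$ on weak unstable leaves. So $d\tau_T$ restricts to
$\phi_T^*d\alpha$ and $\phi_{-T}^*d\alpha$ respectively. By the Anosov property,
$\tau_T\to\tau$ and $i_Yd\tau_T\to0$ uniformly as $T\to+\infty$. Since
$i_Y\omega=0$ and $\omega(B)=1$, it follows that
\begin{equation}\label{approx}
d\tau_T-h_T\,\omega\to0\ \text{ uniformly},\qquad\text{where } h_T:=d\tau_T(B).
\end{equation}

We claim that $h_T(\phi_Tp)=\cK(p,2T)+O(1)$, uniformly in $p$ and $T$. Put
$p'=\phi_{2T}p$ and $f=f_{p,2T}$. For each point $z$ put $\gamma_z=\alpha-dt_z$,
so that $\gamma_z(Y)=0$. Near $p$,
\[
\phi_T^*\tau_T=\alpha+(\phi_{2T}^*\alpha-\alpha)^s
=\alpha+\phi_{2T}^*(\gamma_{p'}^s)-\gamma_p^s+(df)^s .
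\]
Apply $d$, evaluate on $B_p$ and use the invariance of $B$:
\[
h_T(\phi_Tp)=d\alpha(B_p)+d(\gamma^s_{p'})(B_{p'})-d(\gamma_p^s)(B_p)
+d\bigl((df)^s\bigr)(B_p).
\]
The first three terms are uniformly bounded, by compactness. The last is the
value at $p$ of
\[
\partial_u\bigl(df(P\partial_s)\bigr)-\partial_s\bigl(df(P\partial_u)\bigr).
\]
Since $df$ vanishes at $p$, the derivatives of $P$ do not contribute. At $p$ we
have $P\partial_u=0$ and $P\partial_s\in\partial_s+\R\partial_t$, while
$\partial_tf\equiv0$. So the last term is $\partial_u\partial_sf(p)=\cK(p,2T)$,
which proves the claim.

If $\cK$ is a coboundary it is bounded, so the $h_T$ are uniformly bounded. Along
some sequence $T\to+\infty$ they converge weakly in $L^2$ to a function $h$. For
every smooth $1$-form $\xi$, Stokes' theorem and \eqref{approx} give
\[
\int\tau\wedge d\xi=\lim\int\tau_T\wedge d\xi=\lim\int\xi\wedge d\tau_T
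=\int h\,\xi\wedge\omega .
\]
Taking $\xi=dw$ shows that $\av{h\,Yw}=0$ for all smooth $w$, so $h$ is invariant
under the flow. By ergodicity it is almost everywhere equal to a constant $k$.
This is \eqref{weak}.
\end{proof}

\end{document}
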